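\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\title{Classifying and Counting Vineyard Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vineyard module is a time-varying persistence module together with its interleaving maps. Turner encoded such a module by its vineyard and a finite vector, which is usually not unique, and classified the modules with two vines over $\F_2$. We give the classification for any number of vines over any field. Each isomorphism class has exactly one canonical vector. It is computed in one pass through time, and its non-zero entries display the decomposition into indecomposables. We then count isomorphism classes. If at most five vines are alive at any time, the number of classes over $\F_q$ is a polynomial in $q$ with integer coefficients. Five is optimal: we construct a vineyard with six vines that carries one indecomposable module when $q$ is even and none when $q$ is odd.
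\end{abstract}
\maketitle

\section{Introduction}

A vineyard \cite{CEM} follows the points of a persistence diagram as the underlying data changes in time, and the path of one point is a vine. The diagrams do not record how homology classes at different times correspond. Turner \cite{T} introduced \textbf{vineyard modules} to retain this information. These are two-parameter persistence modules, viewed one slice at a time. The basic problem is to describe all the modules over a given vineyard.

For a generic vineyard, Turner represents each module by a vector with one coordinate for each ``incompatible'' time. She proves that after a forwards and a backwards simplification the vector is zero exactly when the module is a sum of vine modules. For two vines over $\F_2$ she shows that this vector is a complete invariant, and that there are $2^L$ isomorphism classes for an explicit $L$. For more vines she asks which vectors represent isomorphic modules, how to find the vines in each indecomposable summand, and how to count the classes \cite[Section 10]{T}. We know of no previous classification beyond two vines.

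Theorem \ref{thm:canon} answers the first two questions for every number of vines and every field. We keep Turner's assumption that no bar is repeated. We drop her assumption that only two critical heights coincide at a time, and we allow any number of infinite bars.

For the third question, Proposition \ref{prop:count} gives a recursion valid for any number of vines. The natural extension of the formula $2^L$ would be that the count over $\F_q$ is a polynomial in $q$, as in Kac's theorem for quivers \cite{Kac}. We determine exactly how many vines this permits. It holds whenever at most five vines are alive at once (Theorem \ref{thm:five}), and it fails for a generic vineyard with six vines (Theorem \ref{thm:six}).

Our canonical form uses the method of Belitskii \cite{Bel}, developed by Sergeichuk \cite{Ser}: normalise one coordinate at a time, using only transformations that fix the earlier ones. That such forms display direct sum decompositions is also part of their theory. What we add is a description of all morphisms in terms of Turner's vectors, which reduces the method to a choice between three cases at each coordinate. Polynomial-time decomposition algorithms for presented modules are known \cite{DX,DL}; see also \cite{DJK}. The graphcodes of Kerber and Russold \cite{KR} describe a module slice by slice, but depend on a choice of bases.

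Other related work concerns counting. Henry and Rutherford \cite{HR} count augmentations of Legendrian links using similar parameters attached to crossings. Counting modules through their nilpotent endomorphisms is a standard device \cite{Kac,Hua}. Non-polynomial counts are known for conjugacy classes of pattern groups \cite{HP}. Our threshold resembles Kashin's theorem \cite{Kas} that there are finitely many Borel orbits of strictly upper triangular $N\times N$ matrices only for $N\le5$. Finiteness cannot explain it, however, because the algebras below have continuous families of orbits already for four vines.

Section \ref{sec:patterns} fixes the setting and Section \ref{sec:vectors} describes modules and morphisms by matrices. Section \ref{sec:canon} constructs the canonical vector and Section \ref{sec:count} gives the counting recursion. Sections \ref{sec:five} and \ref{sec:six} treat five and six vines. The proofs of the lemmas are collected in the appendices.

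\subsection*{AI statement}
This paper was produced by an AI system. Its proofs have not been checked by computer.

\section{Vineyard modules and patterns}\label{sec:patterns}

Fix a field $\F$ and a time interval $[T_0,T_1]$.

\begin{definition}
A \textbf{vine} is a pair of $1$-Lipschitz functions $b\le d$ on $[T_0,T_1]$, with $d\equiv\infty$ allowed, such that its \textbf{support} $\{t\mid b(t)<d(t)\}$ is a non-empty interval. At these times the vine is \textbf{alive} and has the \textbf{bar} $[b(t),d(t))$. A \textbf{vineyard} $\VV$ is a list of vines $(b_i,d_i)$, $1\le i\le N$.
\end{definition}

\begin{assumption}\label{ass}
Vines alive at the same time have distinct bars. There is a finite subdivision of $[T_0,T_1]$ such that on each of its open intervals, called \textbf{cells}, the set of alive vines and the relations $<$ and $=$ between their births and deaths are constant.
\end{assumption}

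The vineyards of \cite{T} satisfy this assumption. Let $\M_t$ be the direct sum of the interval modules on the bars at time $t$.

\begin{definition}
Order $[T_0,T_1]\times\R$ by $(s,a)\le(t,c)$ when $a+|s-t|\le c$. A \textbf{vineyard module over $\VV$} is a persistence module $\V$ over this poset whose restriction $\V_t$ to each line $\{t\}\times\R$ is isomorphic to $\M_t$. Its structure maps give $|s-t|$-morphisms $\varphi^{s\to t}:\V_s\to\V_t$. The \textbf{trivial} module is the direct sum of the interval modules on the regions $\{(t,a)\mid b_i(t)\le a<d_i(t)\}$. We write $\iota^{s\to t}$ for its maps.
\end{definition}

Recall that an $\varepsilon$-morphism from $\M_s$ to $\M_t$ is a morphism raising heights by $\varepsilon$. It is the same as a matrix whose $(i,j)$ entry is zero unless
\begin{equation}\label{eq:allowed}
b_i(t)\le b_j(s)+\varepsilon<d_i(t)\le d_j(s)+\varepsilon .
\end{equation}
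We call these entries \textbf{allowed}. To compose, one multiplies the matrices and discards the entries that are not allowed \cite[Section 4]{T}.

\begin{definition}
A \textbf{pattern} $R$ is a relation $\prec$ on $\{1,\dots,N\}$ without directed cycles which is \textbf{convex}: if $i_0\prec i_1\prec\dots\prec i_r$ and $i_0\prec i_r$, then $i_a\prec i_c$ for all $a<c$.

The algebra $A(R)$ has a basis of matrix units $E_{ii}$ and $E_{ij}$, $(i,j)\in R$. They multiply as usual, except that products outside this basis are zero. We write $\n(R)$ for the ideal of elements with zero diagonal, and $e_{kl}^\lambda=1+\lambda E_{kl}$.
\end{definition}

An element of $A(R)$ is invertible exactly when its diagonal entries are non-zero. We call conjugation by $e_{kl}^\lambda$ the \textbf{move} $(k,l)$. It sends $x\in\n(R)$ to $x+\lambda[E_{kl},x]$, where
\begin{equation}\label{eq:move}
[E_{kl},x]=\sum_j x_{lj}E_{kj}-\sum_i x_{ik}E_{il}
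\end{equation}
and terms outside $R$ are dropped.

A pair $(k,l)\in R$ is \textbf{short} if no $m$ has $k\prec m\prec l$. It is \textbf{long} if no $m$ precedes both $k$ and $l$, and no $m$ follows both. Deleting either kind of pair leaves a pattern $R'$. For a short pair $A(R')$ is a subalgebra of $A(R)$. For a long pair it is the quotient by the ideal $\F E_{kl}$.

At time $t$ define the pattern $R_t$ by
\[
i\prec j\iff i\ne j\ \text{ and }\ b_i(t)\le b_j(t)<d_i(t)\le d_j(t).
\]
By \eqref{eq:allowed}, the algebra $A_t=\operatorname{End}(\M_t)$ is $A(R_t)$ with the diagonal entries of the vines that are not alive left out. On a cell $J$ these objects are constant, and we write $R_J$ and $A_J$.

\section{Vector representations of modules and morphisms}\label{sec:vectors}

Nothing happens inside a cell, and this remains true when we include its endpoints.

\begin{lemma}\label{lem:cell}
Over the closure of a cell $J$, every vineyard module is isomorphic to the trivial module. The endomorphism algebra of this restriction is $A_J$. Evaluation at an endpoint $t$ is the homomorphism $r:A_J\to A_t$ that discards the entries not allowed in $A_t$.
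\end{lemma}

\begin{lemma}\label{lem:steps}
Let $t$ be an endpoint of a cell $J$. Then $R_J\cap R_t$ is obtained from $R_J$ by deleting long pairs one at a time, and from $R_t$ by deleting short pairs one at a time.
\end{lemma}

If $t$ separates consecutive cells $J$ and $J'$, we can therefore change one pair at a time along
\[
R_J\xrightarrow{\text{soft losses}}R_J\cap R_t\xrightarrow{\text{hard gains}}R_t\xrightarrow{\text{hard losses}}R_t\cap R_{J'}\xrightarrow{\text{soft gains}}R_{J'} .
\]
At a \textbf{soft} step the pair is long in the larger pattern, and at a \textbf{hard} step it is short. We fix the order of these steps once for each vineyard. Concatenating over time gives patterns $R_0,\dots,R_n$. Let $(k_1,l_1),\dots,(k_K,l_K)$ be the pairs at the hard losses. In the setting of \cite{T}, the hard losses are the forwards incompatible times in $(T_0,T_1)$.

For $\lambda\in\F^K$, let $g_t(\lambda)\in A_t^\times$ be the product of the $e_{k_il_i}^{\lambda_i}$ over the hard losses at $t$, with later factors on the left. Let $\V(\lambda)$ be obtained by gluing trivial modules on the closed cells along the $g_t(\lambda)$. Gluing makes sense because every relation of the poset that crosses the line $\{t\}\times\R$ factors through that line. The vector $\lambda$ generalises Turner's forwards vector, and $\V(0)$ is trivial.

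\begin{definition}
A \textbf{sweep} from $\lambda$ to $\lambda'$ is a sequence $h_p\in A(R_p)$, $0\le p\le n$, satisfying the following at each step $p$.
\begin{itemize}
\item At a soft step, $h_{p-1}$ and $h_p$ agree in their common entries.
\item At a hard gain, $h_p=h_{p-1}$.
\item At the $i$th hard loss, $h_p=e_{k_il_i}^{\lambda_i'}\,h_{p-1}\,e_{k_il_i}^{-\lambda_i}$.
\end{itemize}
A \textbf{partial sweep} is a sequence $h_0,\dots,h_p$ satisfying these conditions up to step $p$.
\end{definition}

All terms of a sweep have the same diagonal. At the $i$th hard loss, write $h=h_{p-1}$ and $(k,l)=(k_i,l_i)$. The requirement $h_p\in A(R_p)$ is then the single equation
\begin{equation}\label{eq:loss}
h_{kl}+\lambda_i'h_{ll}=\lambda_ih_{kk}.
\end{equation}

\begin{proposition}\label{prop:sweep}
Every vineyard module over $\VV$ is isomorphic to some $\V(\lambda)$. Morphisms $\V(\lambda)\to\V(\lambda')$ correspond linearly and bijectively to sweeps from $\lambda$ to $\lambda'$, with composition given by termwise multiplication.
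\end{proposition}

\begin{proof}
By Lemma \ref{lem:cell}, every module is glued from trivial modules along some $g_t\in A_t^\times$. A morphism from the module glued along $(g_t)$ to the one glued along $(g_t')$ is a family $h_J\in A_J$ such that
\begin{equation}\label{eq:glue}
r(h_{J'})\,g_t=g_t'\,r(h_J)
\end{equation}
whenever $t$ separates consecutive cells $J$ and $J'$.

Suppose $(k,l)$ is short in $R$, with complement $R'$, and $g\in A(R)^\times$. The $(k,l)$ entry of $ge_{kl}^{-\lambda}$ is $g_{kl}-\lambda g_{kk}$. So $g=g'e_{kl}^\lambda$ for unique $\lambda\in\F$ and $g'\in A(R')^\times$. Repeating this gives $g_t=r(u)g_t(\lambda)$ with $u\in A_{J'}^\times$. Changing the trivialisation over $J'$ removes $r(u)$ and alters only the next gluing matrix. Working from left to right proves the first claim.

Now take $g_t=g_t(\lambda)$ and $g_t'=g_t(\lambda')$ in \eqref{eq:glue}. The $i$th diagonal entry of $h_J$ is the same on all cells where vine $i$ is alive. We use this value on the other cells too.

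The rules for soft losses and hard gains lead from $h_J$ to $r(h_J)$. By \eqref{eq:glue}, the rules for hard losses then lead to $r(h_{J'})$. Working backwards from $r(h_{J'})$ shows that the intermediate terms lie in the required subalgebras. Finally, the soft gains restore the remaining entries of $h_{J'}$. Conversely, the terms of a sweep at the patterns $R_J$ satisfy \eqref{eq:glue}.
\end{proof}

\section{The canonical vector}\label{sec:canon}

Fix $\lambda$ and $1\le i\le K$. Consider the partial sweeps from $\lambda$ to itself that stop just before the $i$th hard loss, and let $\E_i$ be the algebra of their last terms. Let $G_i$ be the graph on the vines with an edge $\{k_j,l_j\}$ for each $j<i$ with $\lambda_j\ne0$. Both depend only on $\lambda_1,\dots,\lambda_{i-1}$. For $i=K+1$ we use complete sweeps and write $G(\lambda)=G_{K+1}$.

\begin{definition}
Position $i$ is
\begin{itemize}
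\item \textbf{void} if $h_{k_il_i}\ne0$ for some $h\in\E_i$;
\item \textbf{joining} if it is not void and $k_i,l_i$ lie in different components of $G_i$;
\item \textbf{free} otherwise.
\end{itemize}
The vector $\lambda$ is \textbf{canonical} if $\lambda_i=0$ at each void position and $\lambda_i\in\{0,1\}$ at each joining position.
\end{definition}

Thus the canonical vectors are listed by choosing one coordinate after another, and no choice has to be revisited.

\begin{lemma}\label{lem:diag}
Suppose $\lambda_j=0$ at every void position $j<i$. Then the diagonal of every element of $\E_i$ is constant on the components of $G_i$. Conversely, every diagonal matrix with this property lies in $\E_i$.
\end{lemma}

\begin{theorem}\label{thm:canon}
Let $\VV$ satisfy Assumption \ref{ass} and let $\F$ be any field.
\begin{enumerate}
\item Every vineyard module over $\VV$ is isomorphic to $\V(\lambda)$ for exactly one canonical vector $\lambda$.
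\item For this $\lambda$, the components of $G(\lambda)$ are the sets of vines of the indecomposable summands.
\item The canonical vector is computed from any other representing vector in one pass, with $O(N^6)$ field operations per step.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Existence.} Suppose the first $i-1$ coordinates of $\lambda$ obey the rules, and put $(k,l)=(k_i,l_i)$. Any invertible $h\in\E_i$ extends to an isomorphism $\V(\lambda)\to\V(\lambda')$ with $\lambda_j'=\lambda_j$ for $j<i$. To extend it, take the new entry to be zero at each soft gain and solve \eqref{eq:loss} for the coordinate of $\lambda'$ at each hard loss. In particular,
\[
\lambda_i'=(\lambda_ih_{kk}-h_{kl})/h_{ll}.
\]
If $i$ is void, Lemma \ref{lem:diag} lets us subtract a diagonal to obtain $x\in\E_i$ with zero diagonal and $x_{kl}=1$. Then $h=1+\lambda_ix$ gives $\lambda_i'=0$. If $i$ is joining and $\lambda_i\neq0$, a diagonal $h$ gives $\lambda_i'=1$. Now induct on $i$.

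\underline{Uniqueness.} Suppose an invertible sweep joins canonical vectors $\lambda$ and $\lambda'$, which first differ at position $i$. This position has the same status for both, and it is not void. The term $h$ just before the $i$th hard loss lies in $\E_i$, so $h_{kl}=0$ and \eqref{eq:loss} becomes $\lambda_i'h_{ll}=\lambda_ih_{kk}$. At a joining position, $\lambda_i$ and $\lambda_i'$ therefore vanish together and so are equal. At a free position $h_{kk}=h_{ll}$ by Lemma \ref{lem:diag}, and again they are equal. This is a contradiction.

\underline{Decomposition.} The diagonal indicator matrices of the components of $G(\lambda)$ give orthogonal idempotent endomorphisms with sum $1$. By Lemma \ref{lem:diag}, each endomorphism of one of the resulting summands is a scalar plus a nilpotent. So these summands are indecomposable.

\underline{Computation.} Keep a basis for the algebra of last terms of partial sweeps from the output vector to itself. Keep also the last term $g$ of one invertible partial sweep from the input to the output. At each step the algebra changes by an inclusion, an image, a preimage, or a conjugation followed by intersection with a hyperplane. Before a hard loss, replace $g$ by $hg$, with $h$ chosen as in the existence proof. All of this is Gaussian elimination in dimension at most $N^2$.
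\end{proof}

The zero vector is canonical, so a module is trivial exactly when its canonical vector is zero. We also recover Turner's two-vine count, now over every field.

\begin{corollary}
Let $N=2$, and let $L$ be the number of hard losses whose pair was most recently added by a hard gain. Then the isomorphism classes are parameterised by $\{0\}\sqcup\mathbb{P}^{L-1}(\F)$, where $\mathbb{P}^{-1}$ is empty. Over $\F_q$ there are $1+(q^L-1)/(q-1)$ of them.
\end{corollary}

\begin{proof}
At most one pair $(k,l)$ is present at a time. If it was present initially or came from a soft gain, the partial sweep $0,\dots,0,E_{kl}$ shows that its loss is void. If it came from a hard gain, its loss is not void. These $L$ positions are joining up to the first non-zero coordinate, and free afterwards.
\end{proof}

\section{Counting over finite fields}\label{sec:count}

Let $\F=\F_q$. Write $\iso(\VV,q)$ for the number of isomorphism classes over $\VV$, and $\ind(\VV,q)$ for the number of indecomposable ones. Let $c(\V)$ be the number of indecomposable summands of $\V$, and put
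\[
\wt(\VV,q)=\sum_{[\V]}(q-1)^{N-c(\V)} .
\]
Let $\VV_B$ be the vineyard formed by a subset $B$ of the vines. The Krull--Schmidt theorem gives
\begin{equation}\label{eq:partitions}
\iso(\VV,q)=\sum_\pi\prod_{B\in\pi}\ind(\VV_B,q),\qquad
\wt(\VV,q)=\sum_\pi\prod_{B\in\pi}(q-1)^{|B|-1}\ind(\VV_B,q),
\end{equation}
where $\pi$ runs over the partitions of the set of vines. So the numbers $\wt(\VV_B,q)$ determine the other counts.

A \textbf{run} is a vector $\lambda$ together with a sweep from $\lambda$ to itself with zero diagonal. For $x\in\n(R_p)$, let $F_p(x)$ be the number of ways to choose the later terms and later coordinates of a run whose $p$th term is $x$. We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. Then $F_n=1$, and if step $p$ concerns the pair $(k,l)$,
\begin{equation}\label{eq:rec}
F_{p-1}(x)=\begin{cases}
F_p(x)&\text{at a hard gain},\\
F_p(x-x_{kl}E_{kl})&\text{at a soft loss},\\
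\sum_{\lambda\in\F}F_p(x+\lambda E_{kl})&\text{at a soft gain},\\
[x_{kl}=0]\sum_{\lambda\in\F}F_p(x+\lambda[E_{kl},x])&\text{at a hard loss}.
\end{cases}
\end{equation}
These four operations preserve invariance under conjugation by the units of the pattern algebra. For the first three this is immediate. The last is the usual formula for an induced class function, because the $e_{kl}^\lambda$ represent the cosets of $A(R_p)^\times$ in $A(R_{p-1})^\times$.

\begin{proposition}\label{prop:count}
Let $\omega$ be $|R_0|$ plus the number of soft gains. Then
\[
\wt(\VV,q)=q^{-\omega}\,\#\{\text{runs}\}=q^{-\omega}\sum_{x\in\n(R_0)}F_0(x).
\]
\end{proposition}

\begin{proof}
An invertible sweep from a given $\lambda$ to an unspecified target is a choice of an invertible $h_0$ and of one scalar at each soft gain. The target is then determined by \eqref{eq:loss}. Hence a module $\V$ is represented by $(q-1)^Nq^\omega/|\operatorname{Aut}\V|$ vectors.

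By Lemma \ref{lem:diag} and Theorem \ref{thm:canon}, $\V$ has $|\operatorname{Aut}\V|/(q-1)^{c(\V)}$ nilpotent endomorphisms, and these are the sweeps with zero diagonal. Multiply the two numbers and sum over isomorphism classes.
\end{proof}

\section{Vineyards with at most five vines alive}\label{sec:five}

We will find a class of functions that is closed under \eqref{eq:rec}. In this section at most five vertices occur in the pairs of any pattern. Isolated vertices play no role, so we may take the vertex set to have size five.

The \textbf{support} of $x\in\n(R)$ is the directed graph with an arrow $i\to j$ whenever $x_{ij}\ne0$. A \textbf{stratum} is the set of all $x$ with a given support. A \textbf{grading} assigns an integer $\deg i$ to each vertex, and the pair $(i,j)$ then has degree $\deg j-\deg i$. We call $x$ and its support \textbf{graded} if some grading gives every arrow degree $1$. Every forest is graded.

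Every cycle in a graded support is a square, of one of two kinds. We call the square \textbf{degenerate} if the corresponding expression vanishes:
\[
\{i,i'\}\to\{j,j'\}:\ \ x_{ij}x_{i'j'}-x_{ij'}x_{i'j},\qquad
i\to\{j,j'\}\to m:\ \ x_{ij}x_{jm}+x_{ij'}x_{j'm}.
\]
The following supports need names.
\begin{itemize}
\item The graph $\Theta$ is $i\to\{j_1,j_2,j_3\}\to m$. On it we put $u_a=x_{ij_a}x_{j_am}$.
\item The \textbf{cross} is $\{i,i'\}\to m\to\{j,j'\}$. Its four \textbf{chords} are the pairs from $\{i,i'\}$ to $\{j,j'\}$.
\item The \textbf{exceptional} supports are a cross with one chord, and a pentagon with three arrows pointing one way round and two the other.
\end{itemize}

\begin{definition}
A family of conjugation-invariant functions $f:\n(R)\to\Z$, one for each field $\F_q$, is \textbf{tame} if the following hold, with all polynomials independent of the field.
\begin{enumerate}
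\item[(T1)] On each graded stratum other than $\Theta$, $f$ is given by a polynomial in $\Z[q]$ that depends only on the stratum and on which squares are degenerate.
\item[(T2)] On each stratum $\Theta$, $f$ is a $\Z[q]$-linear combination of the five functions
\[
1,\quad[u_1+u_2=0],\quad[u_1+u_3=0],\quad[u_2+u_3=0],\quad[u_1+u_2+u_3=0].
\]
\item[(T3)] On each exceptional stratum, $f$ is given by a single polynomial in $\Z[q]$.
\end{enumerate}
\end{definition}

Deleting an arrow maps one graded stratum to another. A function of the required form on the smaller stratum pulls back to one of the required form on the larger. We use this freely.

\begin{lemma}\label{lem:graded}
Fix a grading. Let $f$ be defined on all matrices of degree $1$, with no restriction from a pattern, and let it satisfy (T1) and (T2). Then so do $\sum_\lambda f(x+\lambda E_{kl})$ when $(k,l)$ has degree $1$, and $\sum_\lambda f(x+\lambda[E_{kl},x])$ when $k\neq l$ and $(k,l)$ has degree $0$.
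\end{lemma}

The next lemma accounts for the exceptional supports.

\begin{lemma}\label{lem:perturb}
Let $x\in\n(R)$ have degree $1$. Let $z\in\n(R)$ be supported on pairs of degree at least $2$ within one component of the support of $x$. Then $x+z$ is conjugate to $x$, except possibly in two cases.
\begin{enumerate}
\item[(P)] The support of $x$ is a path on five vertices whose ends form a pair $(a,c)\in R$ of degree $2$. Then $x+z$ is conjugate to $x+z_{ac}E_{ac}$. If some vertex $v$ has $a\to v\prec c$ or $a\prec v\to c$, then it is also conjugate to $x$.
\item[(X)] The support of $x$ is a cross, all of whose chords lie in $R$. For each chord $(a,c)$ put $\zeta_{ac}=z_{ac}/(x_{am}x_{mc})$. Then $x+z$ is conjugate to $x$ if $\zeta_{ij}-\zeta_{ij'}-\zeta_{i'j}+\zeta_{i'j'}=0$. Otherwise it is conjugate to $x$ plus a non-zero entry on any one prescribed chord.
\end{enumerate}
\end{lemma}

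\begin{proposition}\label{prop:tame}
Each of the four operations in \eqref{eq:rec} preserves tameness.
\end{proposition}

\begin{proof}
This is clear for a hard gain. For a soft loss only the exceptional strata need comment. Deleting an arrow from an exceptional support leaves either a tree, or a graded tree on four vertices with one extra arrow of degree $2$. Lemma \ref{lem:perturb} removes that extra arrow.

Let $R$ be the larger pattern and $R'=R\setminus\{(k,l)\}$. It remains to consider
\[
F(x)=\sum_\lambda f(x+\lambda z)
\]
for $x$ with $x_{kl}=0$, where $f$ is tame and one of the following holds.
\begin{itemize}
\item[(S)] The pair $(k,l)$ is long, $z=E_{kl}$, and $f$ is defined on $\n(R)$.
\item[(H)] The pair $(k,l)$ is short, $z=[E_{kl},x]$, and $f$ is defined on $\n(R')$.
\end{itemize}
In (H), the function $F$ is invariant under conjugation in $A(R)$, and is zero on strata containing $k\to l$. Transposing matrices and reversing $\prec$ preserves all our hypotheses. We call this duality.

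In Cases 1 to 3 we assume that $x$ is graded, and induct on its number of arrows.

\underline{Case 1: some grading of $x$ gives $(k,l)$ degree $1$ in (S), or degree $0$ in (H).}

This includes the case where $k$ and $l$ lie in different components. Extend $f$ to all matrices of degree $1$ by ignoring the entries outside its pattern, and apply Lemma \ref{lem:graded}.

In Cases 2 and 3, $k$ and $l$ lie in the same component.

\underline{Case 2: the degree of $(k,l)$ is larger than in Case 1.}

Then $z$ has degree at least $2$. Lemma \ref{lem:perturb} gives $F(x)=qf(x)$ unless (P) or (X) applies. Alternative (X) cannot arise in (H): in a cross, every pair of positive degree is joined by a directed path, whereas $(k,l)$ is short and is not an arrow.

Each entry of $z$ is either zero throughout the stratum or nowhere zero on it. So in the remaining situations the terms with $\lambda\ne0$ are either all conjugate to $x$, or all conjugate into one exceptional stratum. Since the support of $x$ is then a tree, $F$ is given by a single polynomial.

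\underline{Case 3: the degree of $(k,l)$ is smaller than in Case 1.}

Take a shortest path from $k$ to $l$ in the support. It has at most four arrows, and at least one points forwards because $R$ is acyclic. If two point forwards, we are in (S), the support is this path, and $x+\lambda z$ lies in an exceptional pentagon stratum for $\lambda\neq0$. This settles that possibility.

Otherwise there is exactly one forward arrow $a\to c$, and the other arrows form a chain
\begin{equation}\label{eq:chain}
a\to\dots\to k\prec l\to\dots\to c,\qquad a\prec c .
\end{equation}
By convexity, all pairs along this chain lie in $R$. In particular $(k,l)$ is not long, so we are in (H), and the path has three or four arrows. If a move in $A(R)$ deletes $a\to c$ and changes nothing else, we are done by induction. We test this using \eqref{eq:move}.

Suppose the path has four arrows, so that it is the whole support. By duality we may assume $a\ne k$. If $a'$ follows $a$ in the chain, the move $(a',c)$ changes only $x_{ac}$.

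Suppose it has three arrows. Let $w$ be the fifth vertex and normalise $\deg a=0$. Up to duality there are two chains.

For the chain $a\to k\prec l\to c$, the move $(k,c)$ works unless $w\to k$ or $c\to w$. The move $(a,l)$ works unless $l\to w$ or $w\to a$. These four arrows would give $w$ the degrees $0,2,1,-1$, so at most one is present. Hence one of the two moves works.

For the chain $a\to a'\to k\prec l=c$, the move $(a',l)$ works except in two situations.
\begin{itemize}
\item Suppose $w\to a'$. Then $z=-x_{a'k}E_{a'l}$. For $\lambda\ne0$ the support of $x+\lambda z$ is the cross $\{a,w\}\to a'\to\{k,l\}$, with the chord $(a,l)$ and possibly $(w,l)$. The expression in (X) vanishes exactly when $x$ has a degenerate square $\{a,w\}\to\{a',l\}$. So Lemma \ref{lem:perturb} shows that $F$ satisfies (T1).
\item Suppose $l\to w$ and $a'\prec w$. Then $k\prec w$ by convexity, and $z=x_{lw}E_{kw}-x_{a'k}E_{a'l}$. For $\lambda\ne0$, the matrix $x+\lambda z$ consists of the graded part $a\to a'\to\{k,l\}\to w$, whose square is degenerate, together with entries of degree $2$. Lemma \ref{lem:perturb} removes these entries, so again $F$ satisfies (T1).
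\end{itemize}

\underline{Case 4: the support of $x$ is an exceptional pentagon.}

The vertices $k,l$ are not adjacent on it, so they have a common neighbour $m$.

In (S) we must have $k\to m\to l$. The pentagon has no directed path with four arrows, so one of the moves $(k,m)$ and $(m,l)$ changes only the $(k,l)$ entry. Hence $F(x)=qf(x)$.

In (H) we may assume by duality that $m\to k$ and $m\to l$. The other path from $k$ to $l$ has three arrows, of which one or two point forwards.
\begin{itemize}
\item If two do, deleting $m\to l$ from $x$ leaves a graded path in which $(m,l)$ and $z$ have degree $2$. Also $z_{ml}=-x_{mk}\ne0$. By (P), $x+\lambda z$ is conjugate to this path for one $\lambda$, and lies in the pentagon stratum up to conjugacy for the other $q-1$.
\item If one does, call it $a\to c$, as in \eqref{eq:chain}. Deleting it leaves a graded path whose ends $(a,c)$ have degree $2$. The chain supplies a vertex $v$ as in (P), so $x$ is conjugate in $A(R)$ to this path. The graded cases now apply.
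\end{itemize}

\underline{Case 5: the support of $x$ is a cross with one chord.}

In (S), the pair $(k,l)$ must be another chord. By Lemma \ref{lem:perturb}, either every $x+\lambda z$ is conjugate to the cross, or one is and the other $q-1$ are conjugate into a fixed exceptional stratum. Which of these holds depends only on $R$.

In (H), by duality we may assume $\{k,l\}=\{i,i'\}$. By Lemma \ref{lem:perturb}, conjugation in $A(R)$ either removes the chord or makes it start at $k$. In the first case we are done. In the second, the move $(k,l)$ changes only $x_{km}$. One term of the sum is then supported on a tree, and the other $q-1$ lie in one exceptional stratum.
\end{proof}

\begin{theorem}\label{thm:five}
Let $\VV$ satisfy Assumption \ref{ass}, with at most five vines alive at any time. Then $\iso(\VV,q)$ and $\ind(\VV,q)$ are given by polynomials in $\Z[q]$, valid for all prime powers $q$.
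\end{theorem}

\begin{proof}
Each $R_p$ is contained in some $R_t$, so at most five vertices occur in its pairs. The constant function $F_n$ is tame, so $F_0$ is tame by Proposition \ref{prop:tame}.

Every non-empty pattern has a long pair, for example one joined by a longest chain. So we can sum $F_0$ over $\n(R_0)$ by repeatedly applying the third operation in \eqref{eq:rec}. The result is a tame function on the empty pattern, which is a polynomial. Proposition \ref{prop:count} gives $\wt(\VV,q)\in\Z[q,q^{-1}]$.

The same holds for each $\VV_B$. Induction on $N$ in \eqref{eq:partitions} now expresses $\ind(\VV,q)$ as an integer polynomial divided by $q^a(q-1)^{N-1}$, for some $a\ge0$. Divide with remainder by this monic denominator. The remainder term is an integer at every prime power and tends to zero, so it vanishes identically. Thus $\ind(\VV,q)\in\Z[q]$, and \eqref{eq:partitions} gives the same for $\iso(\VV,q)$.
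\end{proof}

\section{A vineyard with six vines}\label{sec:six}

We define a vineyard $\mathbb{W}$ on $[-19,0]$ with vines $1,\dots,6$. The construction was suggested by the Fano plane. At time $-p$, assign the births $1,\dots,6$ and the deaths $7,\dots,12$ to the vines in the orders listed in row $p$ of Table \ref{tab}. Interpolate linearly between these times.

The slopes are $0$ or $\pm1$, and only two heights coincide at any time, so $\mathbb{W}$ also satisfies the assumptions of \cite{T}. All bars overlap. Hence $i\prec j$ exactly when $i$ precedes $j$ in both lists, and every step is hard.

\begin{table}[ht]
\centering
\begin{tabular}{r|ccc||r|ccc}
$p$&births&deaths&change&$p$&births&deaths&change\\\hline
0&425163&514326& &10&541236&543126&$+(5,4)$\\
1&425163&541326&$+(4,1)$&11&451236&543126&$-(5,4)$\\
2&425163&543126&$-(1,3)$&12&415236&543126&$-(5,1)$\\
3&425136&543126&$+(3,6)$&13&415236&543216&$-(1,2)$\\
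4&425316&543126&$+(3,1)$&14&415236&543261&$-(1,6)$\\
5&423516&543126&$-(5,3)$&15&415236&542361&$+(2,3)$\\
6&425316&543126&$+(5,3)$&16&415236&524361&$-(4,2)$\\
7&452316&543126&$+(5,2)$&17&415326&524361&$-(2,3)$\\
8&452136&543126&$-(3,1)$&18&413526&524361&$-(5,3)$\\
9&451236&543126&$+(1,2)$&19&413562&524361&$-(2,6)$
\end{tabular}
\medskip
\caption{The vineyard $\mathbb{W}$. The change is the pair added or removed in passing from row $p-1$ to row $p$. Time decreases as $p$ increases.}\label{tab}
\end{table}

\begin{theorem}\label{thm:six}
Over $\F_q$, the vineyard $\mathbb{W}$ carries exactly one indecomposable module up to isomorphism if $q$ is even, and none if $q$ is odd. Moreover $\iso(\mathbb{W},q)=P(q)+[2\mid q]$ for some $P\in\Z[q]$. In particular, neither count is a polynomial in $q$.
\end{theorem}

\begin{proof}
We count runs backwards in time, starting at row $0$. When the table adds a pair, the matrix gains a zero entry and undergoes the corresponding move with an arbitrary parameter. When the table removes a pair, that entry must be zero. Row $19$ has six pairs, so $\omega=6$.

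Row $0$ has nine entries, whose initial values we denote by
\[
a_2=x_{42},\quad a_3=x_{43},\quad c_1=x_{51},\quad c_3=x_{53},\quad v_1=x_{16},\quad v_2=x_{26},\quad x_{13},\quad x_{46},\quad x_{56}.
\]
Rows $2$ and $5$ force $x_{13}=0$ and $c_3=0$, since neither entry changes before then. So $x$ is strictly block upper triangular for the blocks $\{4,5\},\{1,2,3\},\{6\}$. Every move preserves this property, and therefore rows $8,11,13,17$ impose no condition.

The entries $x_{46}$ and $x_{56}$ are never tested and influence no other entries. The moves in rows $1,3,6,7$ change only these two. These two entries and four parameters contribute a factor $q^6$, which cancels $q^{-\omega}$.

Let $\lambda,\mu,\nu,\kappa$ be the parameters of the moves in rows $4,9,10,15$. By \eqref{eq:move}, after row $10$ we have
\begin{align*}
(x_{41},x_{42},x_{43})&=(-\lambda a_3,\ a_2+\lambda\mu a_3,\ a_3),\\
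(x_{51},x_{52},x_{53})&=(c_1,\ -\mu c_1,\ 0)+\nu\,(x_{41},x_{42},x_{43}),\\
(x_{16},x_{26},x_{36})&=(v_1+\mu v_2,\ v_2,\ \lambda v_1).
\end{align*}
The move in row $15$ changes only $x_{43},x_{53},x_{26}$. So rows $12,14,16$ determine
\[
c_1=\lambda\nu a_3,\qquad v_1=-\mu v_2,\qquad a_2=-\lambda\mu a_3 .
\]
Rows $18$ and $19$ require $x_{53}-\kappa x_{52}=0$ and $x_{26}+\kappa x_{36}=0$, in terms of the values displayed above. These equations are
\[
\nu a_3(1+\kappa\lambda\mu)=0,\qquad v_2(1-\kappa\lambda\mu)=0 .
\]
Counting their solutions gives
\begin{align*}
\wt(\mathbb{W},q)&=\sum_{\kappa,\lambda,\mu}\Big(2q-1+(q-1)^2[\kappa\lambda\mu=-1]\Big)\Big(1+(q-1)[\kappa\lambda\mu=1]\Big)\\
&=(2q-1)\big(q^3+(q-1)^3\big)+(q-1)^4+(q-1)^5\,[2\mid q].
\end{align*}

Theorem \ref{thm:five} applies to every proper subset of the vines. By \eqref{eq:partitions},
\[
(q-1)^5\ind(\mathbb{W},q)=Q(q)+(q-1)^5[2\mid q]
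\]
for some polynomial $Q$. For odd $q$ the left side is at most $\wt(\mathbb{W},q)=O(q^4)$. Hence the non-negative integer $\ind(\mathbb{W},q)$ is zero for all large odd $q$, which forces $Q=0$. Thus $\ind(\mathbb{W},q)=[2\mid q]$ for every $q$. The statement about $\iso$ follows from \eqref{eq:partitions}.
\end{proof}

\section{Future work}

Our results leave several questions open.
\begin{itemize}
\item We have not treated repeated bars. What replaces the canonical vector when the vines themselves are not determined, as in \cite{GM}?
\item The count for $\mathbb{W}$ depends only on $q$ and its parity. With six vines, is the count always a polynomial on residue classes? For general unipotent groups, orbit counts can be far more complicated \cite{Ros}.
\item For fixed $N$ and $q$, the recursion \eqref{eq:rec} uses a number of arithmetic operations linear in the number of steps. How hard is counting when $N$ is part of the input?
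\item Is there a comparable classification when time runs over a circle?
\end{itemize}

\appendix

\section{Cells and sweeps}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
Call a vine near $t$ if $t$ lies in the closure of its support. Choose $\delta(t)>0$ smaller than half of every non-zero difference between finite births and deaths, at $t$, of vines near $t$. Choose it also smaller than the distance from $t$ to the support of every other vine. By Assumption \ref{ass}, $\delta$ can be taken bounded below on compact subsets of a cell.

Let $\varepsilon=|s-t|<\delta(t)$, and let $f,g$ be birth or death functions of vines near $t$. By the Lipschitz condition, each of
\[
f(s)\le g(t)+\varepsilon,\qquad f(t)\le g(s)+\varepsilon,\qquad f(t)\le g(t)+2\varepsilon
\]
is equivalent to $f(t)\le g(t)$. By \eqref{eq:allowed}, the $\varepsilon$-morphisms $\M_t\to\M_s$ and $\M_s\to\M_t$, and the $2\varepsilon$-morphisms $\M_t\to\M_t$, therefore all have the same allowed entries as $A_t$. Both $\iota^{t\to s}$ and $\iota^{s\to t}$ correspond to $1\in A_t$.

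Say that isomorphisms $\rho_s:\M_s\to\V_s$ and $\rho_t:\M_t\to\V_t$ \emph{agree} if they intertwine $\iota$ and $\varphi$ in both directions. Agreement is transitive along monotone sequences of times.

If $|s-t|<\delta(t)$, then each $\rho_s$ agrees with exactly one $\rho_t$. Indeed, for any choice of $\rho_t$, the matrices $P$ of $\varphi^{t\to s}$ and $Q$ of $\varphi^{s\to t}$ satisfy $QP=1$ in $A_t$. Replacing $\rho_t$ by $\rho_tg$ changes them to $Pg$ and $g^{-1}Q$. So $g=Q$ is the only choice that makes both equal to $1$.

Choose $\rho$ at one time in $J$, and propagate it in both directions along sufficiently fine subdivisions. By transitivity and uniqueness, refining a subdivision does not change the result. So we obtain pairwise agreeing $\rho_s$ for all $s\in J$.

For an endpoint $t$, define $\rho_t$ from any $s\in J$ with $|s-t|<\delta(t)$. Transitivity and uniqueness again show that the choice of $s$ does not matter. The resulting family is the required isomorphism.

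An endomorphism of the trivial module is a family $h_t\in A_t$ commuting with $\iota$. For $|s-t|<\delta(t)$, commuting with $\iota^{t\to s}$ and $\iota^{s\to t}$ says exactly that $h_t$ is $h_s$ with the entries not allowed at $t$ discarded. Any two times in the closure of $J$ are joined by a finite monotone sequence of such pairs. So the endomorphisms are precisely the families that are constant on $J$ and are given by $r$ at its endpoints.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steps}]
The homomorphism $r$ sends each matrix unit to itself or to zero. Define the length of a pair in a pattern to be the length of a longest chain joining it.

Delete the pairs of $R_J\setminus R_t$ in decreasing order of their length in $R_J$. Suppose that when $(k,l)$ is reached, some $m$ precedes both $k$ and $l$. Then $E_{ml}=E_{mk}E_{kl}$ lies in $\ker r$ and has greater length, so it has already been deleted. This is a contradiction. The case of $m$ following both is symmetric, so $(k,l)$ is long.

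Delete the pairs of $R_t\setminus R_J$ in increasing order of their length in $R_t$. Suppose that $k\prec m\prec l$ when $(k,l)$ is reached. The pairs $(k,m)$ and $(m,l)$ have smaller length and have survived, so they lie in $R_J$. Then $E_{kl}=E_{km}E_{ml}$ lies in the image of $r$, a contradiction. So $(k,l)$ is short.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
A diagonal matrix that is constant on the components of $G_i$ commutes with $e_{k_jl_j}^{\lambda_j}$ for all $j<i$. It therefore gives a constant partial sweep.

Conversely, take a partial sweep and some $j<i$ with $\lambda_j\ne0$. Position $j$ is not void, so the term $h\in\E_j$ of the sweep has $h_{k_jl_j}=0$. Equation \eqref{eq:loss} then gives $h_{k_jk_j}=h_{l_jl_j}$.
\end{proof}

\section{Tame functions}

\begin{proof}[Proof of Lemma \ref{lem:graded}]
Let $H$ be the graph of all pairs of degree $1$. Call the vertices of a given degree a level.

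\underline{$H$ is a forest.}
Two vertices of a level have at most one common neighbour, so at most one entry varies with $\lambda$. Either none does, or that entry runs through $\F_q$, and the support of $x$ decides which. So the sum is given by one polynomial on each stratum.

\underline{$H$ contains a square and is not $\Theta$.}
Up to reversal, the sizes of the consecutive levels of the non-trivial component are
\[
(2,2),\quad(1,2,1),\quad(2,3),\quad(2,2,1)\quad\text{or}\quad(1,2,1,1).
\]
Choose a level $\{j,j'\}$ of size two, taking the middle one in the case $(2,2,1)$. Every square passes through $j$ and $j'$. Every arrow meets one of them, apart from one arrow in the last case. That arrow is on no square and is unaffected by moves, and summing over it clearly preserves (T1).

To each vertex $m$ of the next level attach the vector $(x_{jm},x_{j'm})\in\F_q^2$. To each vertex $m$ of the previous level attach $(-x_{mj'},x_{mj})$. Add the two standard basis vectors to this list. Knowing the arrows at $j,j'$ and the degenerate squares is the same as knowing which vectors in the list are zero and which are proportional.

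Varying one entry, or making a move within a neighbouring level, replaces one vector $\xi$ by $\xi\pm\lambda\eta$, where $\eta$ is another vector in the list. A move within $\{j,j'\}$ applies a single elementary matrix to all the attached vectors. Up to a change of coordinates, it too is a replacement of this kind, with $\xi,\eta$ the basis vectors. There are three possibilities.
\begin{itemize}
\item If $\eta=0$, nothing changes.
\item If $\eta\ne0$ and $\xi$ is a multiple of $\eta$, the new vector is zero once and a non-zero multiple of $\eta$ the other $q-1$ times.
\item If $\xi,\eta$ are independent, the new vector spans each line other than $\F_q\eta$ exactly once. If the other vectors span $\rho$ distinct lines, it avoids all of them $q+1-\rho$ times.
\end{itemize}
In each case, the number of $\lambda$ giving any specified outcome is a polynomial in $q$, determined by the zeros and proportionalities for $x$. This proves (T1).

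\underline{$H=\Theta$.}
On every stratum inside $\Theta$, the permitted functions are exactly the $\Z[q]$-linear combinations of the five functions in (T2). If the $u_a$ do not vary with $\lambda$, then at most one entry varies and the claim is clear.

Suppose we sum over one entry and that $u_3$, say, runs through $\F_q$. The term $u_3=0$ has the permitted form. Summing the five functions over $u_3\ne0$ gives
\[
q-1,\quad(q-1)[u_1+u_2=0],\quad[u_1\ne0],\quad[u_2\ne0],\quad1-[u_1+u_2=0].
\]
All of these are permitted on each stratum.

Suppose instead that we sum over the move $(j_1,j_2)$. Then $u_1$ runs through $\F_q$, while $\sigma=u_1+u_2$ and $u_3$ stay fixed. The support is constant apart from the values $u_1=0$ and $u_1=\sigma$. The five functions become
\[
1,\quad[\sigma=0],\quad[u_1=-u_3],\quad[u_1=\sigma+u_3],\quad[\sigma+u_3=0].
\]
Their values at $u_1=0$ and $u_1=\sigma$, and their sums over the other $u_1$, depend only on which of $\sigma$, $u_3$ and $\sigma+u_3$ vanish. The stratum of $x$ decides whether $u_3=0$. If so, the conditions $\sigma=0$ and $\sigma+u_3=0$ coincide, and otherwise they exclude each other. Either way the total is a combination of $1$, $[\sigma=0]$ and $[\sigma+u_3=0]$.
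\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
We work within the given component. Let $\n_r$ be the span of the $E_{kl}$ with $(k,l)\in R$ of degree $r$. For $r\ge2$ and $y\in\n_{r-1}$, conjugation by $1+y$ adds $[y,x]$ to the degree $r$ part of $x+z$ and leaves lower degrees unchanged. Proceeding by increasing degree, it is enough to find the image $I_r$ of the map $[\,\cdot\,,x]:\n_{r-1}\to\n_r$.

Let $(k,l)\in R$ have degree $r\ge2$, and normalise $\deg k=0$. The distance from $k$ to $l$ in the support lies between $r$ and $4$ and has the parity of $r$. So either $(k,l)$ is the pair $(a,c)$ of (P), or there is a directed path $k\to m\to\dots\to m'\to l$, where $m=m'$ if $r=2$.

In the second case $(m,l)$ and $(k,m')$ lie in $R$ by convexity. By \eqref{eq:move}:
\begin{itemize}
\item $[E_{ml},x]$ is a non-zero multiple of $E_{kl}$, unless a vertex $w$ off the path has $w\to m$ or $l\to w$. Then $\deg w\in\{0,r+1\}$.
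\item $[E_{km'},x]$ is a non-zero multiple of $E_{kl}$, unless a vertex $w'$ off the path has $m'\to w'$ or $w'\to k$. Then $\deg w'\in\{r,-1\}$.
\end{itemize}
So $E_{kl}\in I_r$ unless both $w$ and $w'$ exist. If they do, they are distinct, so $r=2$ and the five vertices are $k,m,l,w,w'$.

If $\deg w'=-1$, then
\[
[E_{km},x]=x_{ml}E_{kl}-x_{w'k}E_{w'm},\qquad[E_{w'k},x]=x_{km}E_{w'm},
\]
so again $E_{kl}\in I_2$. The case $\deg w=3$ is dual. The only possibility left is that the support is a cross.

For a cross, use the coordinates $\zeta$ on $\n_2$. The four brackets spanning $I_2$ add a constant to one row or one column of the $2\times2$ matrix $\zeta$. If all four chords lie in $R$, they span the hyperplane in (X), which contains no coordinate axis. If some chord is missing, they span $\n_2$, because that hyperplane projects onto any three coordinates.

In (P), we have shown that every matrix unit of degree at least $2$ other than $E_{ac}$ lies in the image. This gives the first assertion. If $a\to v\prec c$, then $[E_{vc},x]$ has degree $2$ and a non-zero $(a,c)$ entry, so $E_{ac}\in I_2$ as well. The case $a\prec v\to c$ is dual.
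\end{proof}

\end{document}
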